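\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\tl}{\mathfrak{t}}
\newcommand{\up}{{\wedge}}
\newcommand{\dn}{{\vee}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Local cohomology with Schubert support]{The module structure of local cohomology with Schubert support, and Lyubeznik numbers for ladder determinantal rings}
\author{Claude}
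\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose the local cohomology groups with support in an arbitrary Schubert variety of a complex Grassmannian into indecomposable $\D$-modules, and we describe all submodules of each summand. We then compute the Lyubeznik numbers of two families of one-sided ladder determinantal rings. In the first family the minors have any size, the steps of the ladder are far from square, and the answer is a sum of Kazhdan--Lusztig polynomials. The second family consists of all ladders with $2\times2$ minors. Here the summands need not be simple, and the answer is a sum over Dyck tilings subject to congruences modulo $3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be the Grassmannian of $k$-dimensional subspaces of $\C^N$, and fix a complete flag $V_\bullet$ in $\C^N$. We index the Schubert cells by \defi{words} $\nu=\nu_1\cdots\nu_N$ with $k$ letters $\dn$ and $N-k$ letters $\up$. The \defi{height} $\nu(i)$ is the number of letters $\up$ minus the number of letters $\dn$ among $\nu_1,\dots,\nu_i$, and the cell is
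\[O_\nu=\{W\in X: 2\dim(W\cap V_i)=i-\nu(i)\text{ for all }i\}.\]
We write $|\nu|$ for its dimension, $Z_\nu$ for its closure, and $D_\nu$ for the intersection homology $\D_X$-module of $Z_\nu$. We have $Z_\mu\subseteq Z_\nu$ if and only if $\mu(i)\leq\nu(i)$ for all $i$, in which case we write $\mu\leq\nu$. Our aim is to determine, for every word $\omega$, the $\D_X$-modules
\begin{equation}\label{eq:loccoh}
\mathcal H^\bullet_{Z_\omega}(\OO_X)
\end{equation}
up to isomorphism, and to use the answer to compute Lyubeznik numbers.

Generic determinantal varieties are open subsets of Schubert varieties. For these, the composition factors of \eqref{eq:loccoh} were found by Raicu and Weyman \cite{RW}. L\H{o}rincz and Raicu \cite{LR} then determined the module structure and the Lyubeznik numbers, and Perlman did the same for Pfaffians \cite{Per1}. For general $\omega$, Perlman \cite{Per2} computed the composition factors and the weight filtration of \eqref{eq:loccoh}, and he has recently extended this to the other compact Hermitian symmetric spaces \cite{Per3}. As far as we know, the extensions between the composition factors had not been determined for general $\omega$.

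These extensions matter, because the composition factors do not determine the Lyubeznik numbers. The idea of \cite{LR} is to view local cohomology as a representation of a finite quiver, to split it into explicit indecomposables, and only then to apply the second local cohomology functor. We follow this plan. The Schubert setting has many more indecomposables, and they are no longer uniserial.

We say that $i$ is a \defi{valley} of $\nu$ if $\nu_i\nu_{i+1}=\dn\up$, and a \defi{peak} if $\nu_i\nu_{i+1}=\up\dn$. Reading $\dn$ and $\up$ as opening and closing parentheses, we call the matched pairs $(a,b)$ the \defi{cups} of the word. To \defi{flip} a cup is to exchange its two letters. Two words are \defi{adjacent} if flipping one cup of one of them gives the other.

Let $\Pi_\nu$ be the set of words $\kappa$ such that $\nu$ is obtained from $\kappa$ by flipping some of the cups of $\kappa$, and let $\deg_\nu(\kappa)$ be the number of these cups. We draw an arrow $\kappa\to\kappa'$ in $\Pi_\nu$ when $\kappa,\kappa'$ are adjacent and $\deg_\nu(\kappa')=\deg_\nu(\kappa)+1$. The module
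\[M_\nu=\mathcal H^{\dim X-|\nu|}_{O_\nu}(\OO_X)\]
has composition factors $D_\kappa$, $\kappa\in\Pi_\nu$, each occurring once. For $\nu\leq\omega$ we consider the full subgraph
\begin{equation}\label{eq:Sigma}
\Sigma_\nu(\omega)=\{\kappa\in\Pi_\nu:\text{ every valley $i$ of $\kappa$ is a valley of $\nu$ with }\nu(i)=\omega(i)\}.
\end{equation}

\begin{theorem}\label{thm:structure}
For each connected component $\Gamma$ of $\Sigma_\nu(\omega)$, the module $M_\nu$ has a subquotient $M_\nu(\Gamma)$, unique up to isomorphism, with composition factors $D_\kappa$, $\kappa\in\Gamma$. It is indecomposable, and its submodules correspond to the subsets of $\Gamma$ that contain $\kappa$ whenever they contain $\kappa'$ and $\kappa\to\kappa'$ is an arrow of $\Gamma$. For every $\omega$ and every $j$ we have
\[\mathcal H^{\dim X-j}_{Z_\omega}(\OO_X)\simeq\bigoplus_{\nu\leq\omega,\ |\nu|=j}\ \bigoplus_{\Gamma}M_\nu(\Gamma).\]
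\end{theorem}

\begin{example}\label{ex:structure}
If $\omega=\up^p\dn^{n-p}\up^{n-p}\dn^p$ with $p<n$, then $Z_\omega$ is a compactification of the variety of $n\times n$ matrices of rank at most $p$. The graph $\Sigma_\omega(\omega)$ is a directed path with $p+1$ vertices, and the resulting uniserial module restricts to the module $Q_p$ of \cite{LR}.

If $\omega=\up\dn\up\up\dn\dn\up\dn$ then $\dim X=16$ and $|\omega|=11$, and only two of the graphs \eqref{eq:Sigma} are non-empty. One is $\Sigma_\omega(\omega)=\{\omega\}$, and gives $\mathcal H^5_{Z_\omega}(\OO_X)=D_\omega$. The other occurs for $\nu=(\up\dn)^4$, and is
\[\dn\dn\up\up\up\dn\up\dn\ \lra\ \dn\dn\up\up\dn\dn\up\up\ \longleftarrow\ \up\dn\up\dn\dn\dn\up\up.\]
Hence $\mathcal H^6_{Z_\omega}(\OO_X)$ is indecomposable, with two simple submodules and one simple quotient.
\end{example}

We now turn to the \defi{Lyubeznik numbers} $\lambda_{i,j}$, introduced in \cite{Lyu}. For $\mu\leq\omega$ and a closed point $x\in O_\mu$ we let
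\[L_{\omega,\mu}(q,w)=\sum_{i,j}\lambda_{i,j}(\OO_{Z_\omega,x})\cdot q^i\cdot w^j,\qquad c(i)=\frac{\omega(i)-\mu(i)}{2}.\]
Consider variables $x_{ab}$ for $a<b$ with $\mu_a=\dn$ and $\mu_b=\up$. They fill a Young diagram, or one-sided \defi{ladder}. Let $R_{\omega,\mu}$ be the quotient of $\C[x_{ab}]$ by the minors of size $c(i)+1$ of the matrices $(x_{ab})_{a\leq i<b}$, for all $i$. The Lyubeznik numbers of this \defi{ladder determinantal ring} at its homogeneous maximal ideal have generating function $(qw)^{-|\mu|}\cdot L_{\omega,\mu}(q,w)$ (see Section~\ref{subsec:slices}).

As in \cite{LR}, there is an easy case in which extensions play no role. We write $P_{\mu,\kappa}$ for the Kazhdan--Lusztig polynomial of $Z_\kappa$ along $O_\mu$, which is given by a rule of Lascoux and Sch\"utzenberger \cite{LS} and is zero unless $\mu\leq\kappa$.

\begin{theorem}\label{thm:separated}
Suppose that $c(i)\leq c$ at each valley $i$ of $\omega$, that each valley of $\omega$ is the middle of a subword $\dn^{c+1}\up^{c+1}$ of consecutive letters, and that the heights of any two peaks of $\omega$ differ by more than $2c$. Then
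\[L_{\omega,\mu}(q,w)=\sum_{\nu\leq\omega}\ \sum_{\kappa\in\Sigma_\nu(\omega)}q^{|\kappa|}\cdot P_{\mu,\kappa}(q^{-2})\cdot w^{|\nu|}.\]
\end{theorem}

Our last theorem makes no assumption on the shape of the ladder. Suppose that $c(i)\leq1$ for all $i$. This includes the ring defined by the $2\times2$ minors of an arbitrary one-sided ladder, for which $\mu=\dn u\up$ and $\omega=\up u\dn$ for some word $u$. For $\mu\leq\nu\leq\omega$ we use the following terms.
\begin{itemize}
\item A \defi{box} of $\nu/\mu$ is a position $i$ with $\nu(i)=\mu(i)+2$.
\item A \defi{tile} is an interval of boxes $[a,b-1]$ such that $\nu(a)=\nu(b-1)\geq\nu(i)$ for all $i$ in the interval. It is \defi{exposed} if $\nu_a=\up$ and $\nu_b=\dn$.
\item A \defi{tiling} $\tl$ is a partition of the set of boxes into tiles. We write $|\tl|$ for the number of its tiles, and $A(\tl)$ for the set of its exposed tiles with more than one box.
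\item A \defi{gap} is a valley $i$ of $\nu$ with $\nu(i)<\omega(i)$. A tile \defi{borders} the gap if it contains $i-1$ or $i+1$.
\end{itemize}
A tile in $A(\tl)$ is \defi{forced} if it is the only member of $A(\tl)$ that borders some gap. We link two unforced members of $A(\tl)$ when they border the same gap. This arranges the unforced members into chains, consisting of $r_1,\dots,r_s$ tiles. We call $\tl$ \defi{admissible} if every gap is bordered by a member of $A(\tl)$ and no $r_t$ is congruent to $1$ modulo $3$, and we then let
\[e(\tl)=|\tl|-|A(\tl)|+\sum_{t=1}^s\lceil r_t/3\rceil.\]

\begin{theorem}\label{thm:ribbon}
If $c(i)\leq1$ for all $i$ then
\[L_{\omega,\mu}(q,w)=\sum_{\mu\leq\nu\leq\omega}\ \sum_{\tl}q^{|\mu|+e(\tl)}\cdot w^{|\nu|},\]
where $\tl$ runs over the admissible tilings of $\nu/\mu$.
\end{theorem}

The theorem also gives the Lyubeznik numbers at every point where $c(i)\leq1$ holds just at the valleys of $\omega$ (see Section~\ref{subsec:slices}). For $2\times 2$ minors in a rectangle the answer was known, from \cite{GLS} or \cite{LR}.

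\begin{example}\label{ex:ladder}
Consider the $2\times2$ minors of the ladder with rows of lengths $6,6,4,4,2,2$. We have $\mu=(\dn\dn\up\up)^3$, and the heights of $\omega$ at $1,\dots,11$ are
\[1,0,1,2,1,0,1,2,1,0,1.\]
A gap $i$ can border a tile with more than one box only if $\omega(i)=2$. We therefore need only consider the words $\nu$ obtained by deleting some of the boxes $4$ and $8$.

When both are deleted, each of $[1,3]$, $[5,7]$, $[9,11]$ is either one tile or three. The admissible tilings keep whole all three intervals (a chain with $r_1=3$), or the two outer ones (both forced), or the middle one (forced). They have $e(\tl)=1,3,6$ respectively. Adding the other words $\nu$, we find that the Lyubeznik numbers of the ring have generating function
\[(q+q^3+q^6)\cdot w^9+(2q^3+4q^5+2q^7)\cdot w^{10}+(q^5+3q^7+3q^9+q^{11})\cdot w^{11}.\]
\end{example}

Theorem~\ref{thm:structure} holds for all Schubert varieties in $X$, but our closed formulas for Lyubeznik numbers do not cover all points. In general we only reduce the problem to the finite complexes of Proposition~\ref{prop:complex}, and we have not found their cohomology.

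Section~\ref{sec:prelim} collects the results that we quote, on perverse sheaves and on the quiver description of standard objects. Theorem~\ref{thm:structure} is proved in Section~\ref{sec:structure}. In Section~\ref{sec:stalks} we set up the complexes that compute Lyubeznik numbers and deduce Theorem~\ref{thm:separated}. In Section~\ref{sec:ribbons} we split these complexes along tilings and prove Theorem~\ref{thm:ribbon}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Local cohomology and perverse sheaves}

Let $\PP$ be the category of perverse sheaves on $X$, with complex coefficients, that are constructible with respect to the Schubert cells. We write $L_\nu$, $\Delta_\nu$, $\nabla_\nu$ for the intermediate, $!$- and $*$-extensions of $\C_{O_\nu}[|\nu|]$. The groups $\Ext^i$ in $\PP$ agree with morphisms in the constructible derived category \cite[Corollary~3.3.2]{BGS}. By adjunction, for $M\in\PP$ and $x\in O_\mu$ we have
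\begin{equation}\label{eq:stalk}
\Ext^i(M,\nabla_\mu)\simeq\left(\mathcal H^{-|\mu|-i}(M)_x\right)^*.
\end{equation}

We fix $\omega$ and let $P^j={}^p\mathcal H^j(\C_{Z_\omega})$. The Riemann--Hilbert correspondence, followed by Verdier duality, is an exact contravariant equivalence which sends
\begin{equation}\label{eq:RH}
D_\nu\mapsto L_\nu,\qquad M_\nu\mapsto\Delta_\nu,\qquad\mathcal H^{\dim X-j}_{Z_\omega}(\OO_X)\mapsto P^j.
\end{equation}
It gives $\lambda_{i,j}(\OO_{Z_\omega,x})=\dim\mathcal H^{-i}(P^j)_x$ (see \cite{GLS,RSW}). Together with \eqref{eq:stalk} this yields
\begin{equation}\label{eq:lyub}
L_{\omega,\mu}(q,w)=\sum_{i,j}\dim\Ext^i(P^j,\nabla_\mu)\cdot q^{|\mu|+i}\cdot w^j.
\end{equation}

\subsection{The quiver description of standard objects}\label{subsec:quiver}

By work of Braden \cite{Bra} and Stroppel \cite{Str}, $\PP$ is equivalent to the category of finite-dimensional modules over a generalized Khovanov arc algebra $K$. This is a basic, non-negatively graded algebra with one primitive idempotent $e_\kappa$ for each word $\kappa$. We use the following facts. Parts (a) and (d) are in \cite[Section~5]{BS2}, part (b) is in \cite[Section~5]{BS1}, and part (c) is the description of the submodule structure of standard modules in \cite{BDHS}.

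\begin{theorem}\label{thm:quoted}
\begin{enumerate}
\item[(a)] $K$ is generated in degrees $0$ and $1$. The spaces $e_{\kappa'}K_1e_\kappa$ and $\Ext^1(L_\kappa,L_{\kappa'})$ are one-dimensional if $\kappa,\kappa'$ are adjacent, and are zero otherwise.
\item[(b)] $\Delta_\nu$ is a graded module generated by $e_\nu\Delta_\nu$. If $\kappa\in\Pi_\nu$ then $e_\kappa\Delta_\nu$ is one-dimensional and lies in degree $\deg_\nu(\kappa)$. Otherwise it is zero.
\item[(c)] For each arrow $\kappa\to\kappa'$ of $\Pi_\nu$, the space $e_{\kappa'}K_1e_\kappa$ acts non-trivially on $\Delta_\nu$.
\item[(d)] Standard modules have linear projective resolutions. By duality, $\Ext^i(L_\kappa,\nabla_\mu)$ is concentrated in internal degree $-i$.
\end{enumerate}
\end{theorem}

It follows that the submodules of $\Delta_\nu$ are the sums $\bigoplus_{\kappa\in B}e_\kappa\Delta_\nu$ for which $B\subseteq\Pi_\nu$ is \defi{closed}, meaning that it contains the target of every arrow starting in $B$. If $B'\subseteq B$ are closed and $\Sigma=B\setminus B'$, we write $\Delta_\nu[\Sigma]$ for the corresponding graded subquotient. It has the lines $e_\kappa\Delta_\nu$, $\kappa\in\Sigma$, as summands, with $K_1$ acting along the arrows of $\Sigma$, so it depends only on $\Sigma$. Its indecomposable summands correspond to the connected components of $\Sigma$.

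For $\kappa\in\Pi_\nu$ we let $\supp_\nu(\kappa)=\{a:\kappa_a\neq\nu_a\}$. This is a union of $\deg_\nu(\kappa)$ cups of $\kappa$.

\begin{lemma}\label{lem:support}
If $\kappa\to\kappa'$ is an arrow of $\Pi_\nu$, then $\supp_\nu(\kappa')$ is obtained by adding two elements to $\supp_\nu(\kappa)$. Moreover, $i$ is a valley of $\kappa\in\Pi_\nu$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $i$ is a valley of $\nu$, and $i,i+1\notin\supp_\nu(\kappa)$.
\item[(ii)] $i$ is a peak of $\nu$, and $i,i+1\in\supp_\nu(\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two supports have a symmetric difference of size two, and the second has two more elements than the first. For the last assertion, note that $i$ is a valley of $\kappa$ exactly when $(i,i+1)$ is a cup of $\kappa$, and that this cup is either flipped or not.
\end{proof}

\subsection{Transversal slices}\label{subsec:slices}

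The subspaces spanned by the vectors $v_a+\sum_bx_{ab}v_b$, for $\mu_a=\dn$, form a transversal slice to $O_\mu$. Here $v_1,\dots,v_N$ is a basis adapted to $V_\bullet$, and the $x_{ab}$ are as in the Introduction. Such a subspace lies in the cell whose height at $i$ is $\mu(i)+2\operatorname{rank}(x_{ab})_{a\leq i<b}$. The slice therefore meets $Z_\omega$ in the zero set of the ideal defining $R_{\omega,\mu}$. Locally $Z_\omega$ is the product of this set with $O_\mu$, and Lyubeznik numbers depend only on the radical of an ideal. This accounts for the factor $(qw)^{-|\mu|}$ in the Introduction.

The variety $Z_\omega$ is stable under the parabolic subgroup that fixes $V_i$ for every valley $i$ of $\omega$. We may thus replace $\mu$ by the largest word with the same heights at these valleys without changing $L_{\omega,\mu}$. If $c(i)\leq1$ at the valleys of $\omega$, then after this replacement $c(i)\leq1$ for all $i$.

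\subsection{The inductive structure}\label{subsec:inductive}

Fix $\mu$ and positions $u<u'$, and let $Y\subset X$ be the union of the cells $O_\kappa$ with $\kappa(u)=\mu(u)$ and $\kappa(u')=\mu(u')$. We cut each such word at $u$ and $u'$, and write $\kappa=\kappa^1\kappa^2\kappa^3$. Passing to the associated graded of a subspace along $V_u\subset V_{u'}$ gives a map $\pi$ from $Y$ to a product of three Grassmannians. It is locally trivial with affine spaces as fibers, and $O_\kappa=\pi^{-1}(O_{\kappa^1}\times O_{\kappa^2}\times O_{\kappa^3})$. Since $Y\cap Z_\kappa$ is open in $Z_\kappa$, we have, up to shift,
\begin{equation}\label{eq:product}
L_\kappa|_Y\simeq\pi^*(L_{\kappa^1}\boxtimes L_{\kappa^2}\boxtimes L_{\kappa^3}).
\end{equation}

\section{Module structure of local cohomology with Schubert support}\label{sec:structure}

In this section we prove Theorem~\ref{thm:structure}. If $i$ is a valley of $\nu$, we write $\nu^{+i}$ for the word obtained by flipping the cup $(i,i+1)$. The words $\nu^{+i}$ are exactly those that are larger than $\nu$ and have dimension $|\nu|+1$.

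\subsection{The Cousin complex}

We filter $\C_{Z_\omega}$ according to the dimension of the cells. The graded pieces are $\bigoplus_{\nu\leq\omega,\,|\nu|=j}\Delta_\nu[-j]$, so the spectral sequence for perverse cohomology has a single row. It follows that $P^j$ is the $j$-th cohomology of a complex $F^\bullet$ with
\[F^j=\bigoplus_{\nu\leq\omega,\ |\nu|=j}\Delta_\nu.\]
Under \eqref{eq:RH} this is the Grothendieck--Cousin complex of Kempf \cite{Kem}, which is also the starting point of \cite{Per2}.

A map $\Delta_\nu\to\Delta_{\nu'}$ vanishes unless $\nu\leq\nu'$, so the differential consists of maps $\Delta_\nu\to\Delta_{\nu^{+i}}$. Each of them is non-zero. Indeed, $O_\nu\cup O_{\nu^{+i}}$ is an orbit of a parabolic subgroup and hence is smooth, so its constant sheaf has no perverse cohomology in degree $|\nu|$.

The next lemma and the cubes in the following subsection recover the composition factors found in \cite{Per2}. The additional point is that the surviving factors can be lifted to subquotients of the individual summands $\Delta_\nu$.

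\begin{lemma}\label{lem:image}
Let $\varphi:\Delta_\nu\to\Delta_{\nu^{+i}}$ be a non-zero map and let $\kappa\in\Pi_\nu$. Then $\varphi(e_\kappa\Delta_\nu)\neq0$ if and only if $i$ is a valley of $\kappa$.
\end{lemma}

\begin{proof}
If $\varphi(e_\kappa\Delta_\nu)\neq0$ then $\kappa$ also belongs to $\Pi_{\nu^{+i}}$. The supports of $\kappa$ with respect to $\nu$ and $\nu^{+i}$ are unions of cups of $\kappa$, and their symmetric difference is $\{i,i+1\}$. Hence $(i,i+1)$ is a cup of $\kappa$.

Conversely, suppose that $i$ is a valley of $\kappa$. Since $\Delta_\nu$ is generated by $e_\nu\Delta_\nu$, there is a directed path from $\nu$ to $\kappa$ in $\Pi_\nu$. By Lemma~\ref{lem:support}, every word on this path has a valley at $i$. These words therefore lie in $\Pi_{\nu^{+i}}$, with degrees raised by one, and they form a directed path there as well. By Theorem~\ref{thm:quoted}(c), the product of the corresponding generators of $K$ maps $e_\nu\Delta_{\nu^{+i}}=\varphi(e_\nu\Delta_\nu)$ onto $e_\kappa\Delta_{\nu^{+i}}$. It follows that $\varphi(e_\kappa\Delta_\nu)\neq0$.
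\end{proof}

\subsection{The proof of Theorem~\ref{thm:structure}}

Fix a word $\kappa$. The complex of vector spaces $e_\kappa F^\bullet$ is the direct sum of the lines $e_\kappa\Delta_\nu$, for $\nu\leq\omega$ with $\kappa\in\Pi_\nu$. By Lemma~\ref{lem:image}, its non-zero components join $\nu$ to $\nu^{+i}$ precisely when $i$ is a valley of $\kappa$.

At every valley $i$ of $\kappa$, the word $\nu$ has a valley or a peak. Switching from one to the other changes only the height at $i$, and preserves the condition $\kappa\in\Pi_\nu$. Switches at different valleys of $\kappa$ are therefore independent of each other. It follows that $e_\kappa F^\bullet$ is a direct sum of cubes, all of whose edges are non-zero. The directions of the cube through $\nu$ are the valleys of $\kappa$ at which both choices give a word $\leq\omega$.

A cube of positive dimension is the cone of an isomorphism, so it is exact. The cube through $\nu$ has dimension zero exactly when each valley $i$ of $\kappa$ is a valley of $\nu$ with $\nu^{+i}\not\leq\omega$, that is, when $\kappa\in\Sigma_\nu(\omega)$. We conclude that
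\begin{equation}\label{eq:survivors}
e_\kappa P^j\simeq\bigoplus_{|\nu|=j,\ \kappa\in\Sigma_\nu(\omega)}e_\kappa\Delta_\nu.
\end{equation}

Now let $B_\nu\subseteq\Pi_\nu$ consist of the words $\kappa$ that have no valley at any valley $i$ of $\nu$ with $\nu(i)<\omega(i)$. Let $B'_\nu\subseteq B_\nu$ consist of those that have a valley at some peak of $\nu$. By Lemma~\ref{lem:support} both sets are closed, and $B_\nu\setminus B'_\nu=\Sigma_\nu(\omega)$.

By Lemma~\ref{lem:image}, the submodule $\Delta_\nu[B_\nu]$ of $F^{|\nu|}$ consists of cycles. If $\kappa\in B'_\nu$ then $e_\kappa\Delta_\nu$ consists of cycles lying in a cube of positive dimension, so it consists of boundaries. We thus obtain a map of $K$-modules
\begin{equation}\label{eq:decomp}
\bigoplus_{\nu\leq\omega,\ |\nu|=j}\Delta_\nu[\Sigma_\nu(\omega)]\lra P^j.
\end{equation}
By \eqref{eq:survivors} it is bijective after applying each $e_\kappa$, so it is an isomorphism. The indecomposable summands of the left side, and their submodules, were described in Section~\ref{subsec:quiver}. Theorem~\ref{thm:structure} now follows from \eqref{eq:RH}, which exchanges submodules and quotients.\qed

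\section{Local cohomology of the summands at a point}\label{sec:stalks}

From now on we fix $\mu$, and we consider the graded vector spaces
\[H(\kappa)=\bigoplus_i\Ext^i(L_\kappa,\nabla_\mu).\]
By \eqref{eq:stalk}, $H(\kappa)=0$ unless $\kappa\geq\mu$, the space $H(\mu)=\C$ lies in degree $0$, and
\begin{equation}\label{eq:KL}
\sum_i\dim H^i(\kappa)\cdot q^{|\mu|+i}=q^{|\kappa|}\cdot P_{\mu,\kappa}(q^{-2}).
\end{equation}
If $\kappa,\kappa'$ are adjacent, then the Yoneda product with a generator of $\Ext^1(L_\kappa,L_{\kappa'})$ gives a map
\[f_{\kappa,\kappa'}:H(\kappa')\lra H(\kappa)\]
which raises degree by one. It is well defined up to a non-zero scalar.

\subsection{A complex supported on the quiver}

\begin{proposition}\label{prop:complex}
For every subquotient $\Delta_\nu[\Sigma]$, the groups $\Ext^\bullet(\Delta_\nu[\Sigma],\nabla_\mu)$ are the cohomology groups of a complex
\[C(\Sigma)=\bigoplus_{\kappa\in\Sigma}H(\kappa).\]
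Its differential is the sum, over the arrows $\kappa\to\kappa'$ of $\Sigma$, of non-zero multiples of $f_{\kappa,\kappa'}$. These multiples depend on $\nu$ but not on $\Sigma$. If $\nu\neq\mu$ then $C(\Pi_\nu)$ is exact.
\end{proposition}

\begin{proof}
We filter $\Delta_\nu[\Sigma]$ by degree. The layer in degree $d$ is the direct sum of the $L_\kappa$ with $\deg_\nu(\kappa)=d$, and we get a spectral sequence with first page $C(\Sigma)$. Its first differential is the Yoneda product with the extension classes between consecutive layers, which are described by Theorem~\ref{thm:quoted}(a),(c).

By Theorem~\ref{thm:quoted}(d), a class in $\Ext^i$ of the layer $d$ has internal degree $-i-d$. The $r$-th differential sends $(i,d)$ to $(i+1,d-r)$ and preserves the internal degree, so it vanishes for $r\geq2$. The last assertion holds because $\Delta_\nu$ has zero stalks outside $O_\nu$.
\end{proof}

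\subsection{The proof of Theorem~\ref{thm:separated}}

By \eqref{eq:lyub}, \eqref{eq:decomp}, \eqref{eq:KL} and Proposition~\ref{prop:complex}, it suffices to show that no two words $\geq\mu$ in $\Sigma_\nu(\omega)$ are adjacent.

Let $\kappa\geq\mu$ belong to $\Sigma_\nu(\omega)$. Its valleys are among those of $\omega$. Cut both words at the valleys of $\omega$, and consider a piece on which $\omega$ reads $\up^a\dn^b$. Suppose that $\kappa$ is lower than $\omega$ by $2c_1$ at the left end of the piece, and by $2c_2$ at the right end. We have $0\leq c_1,c_2\leq c$, and on this piece $\kappa$ reads $\up^{a+c_1-c_2}\dn^{b-c_1+c_2}$.

The assumption on the valleys of $\omega$ implies that each of them is a valley of $\kappa$. Moreover, $\kappa$ has at most one peak in the piece, which is lower than the peak of $\omega$ by $c_1+c_2\leq2c$. By the assumption on the peaks of $\omega$, the peaks of $\kappa$ have pairwise distinct heights.

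Suppose now that $\kappa$ is obtained by flipping a cup $(a,b)$ of another word $\kappa'\geq\mu$ in $\Sigma_\nu(\omega)$. Then $a$ and $b-1$ are peaks of $\kappa$ of equal height, so $a=b-1$. It follows that $a$ is a valley of $\kappa'$, hence of $\omega$, and hence of $\kappa$. This is a contradiction.\qed

\section{Lyubeznik numbers for ladders of $2\times2$ minors}\label{sec:ribbons}

Throughout this section, $\nu\geq\mu$ is a word with $\nu(i)-\mu(i)\leq2$ for all $i$. We show that the complexes $C(\Sigma)$ split into summands indexed by the tilings of $\nu/\mu$.

\subsection{Composition factors and arrows}

If $E$ is a set of pairwise disjoint exposed tiles, we write $\nu-E$ for the word obtained by lowering the heights of $\nu$ by $2$ on these tiles. For a tile $[a,b-1]$ this exchanges the letters at $a$ and $b$, which we call the \defi{ends} of the tile. Two disjoint exposed tiles have no end in common, since left ends carry the letter $\up$ and right ends the letter $\dn$. The tilings of $(\nu-E)/\mu$ correspond to the tilings of $\nu/\mu$ that contain $E$.

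\begin{lemma}\label{lem:factors}
The map $E\mapsto\nu-E$ is a bijection onto $\{\kappa\in\Pi_\nu:\kappa\geq\mu\}$, and $\deg_\nu(\nu-E)=|E|$. The arrows $\nu-E\to\nu-E'$ are of two kinds.
\begin{enumerate}
\item[(i)] $E'$ is obtained by adding one tile to $E$. Every such pair gives an arrow.
\item[(ii)] $E'$ is obtained by deleting an interval from the interior of a tile of $E$, leaving two tiles. In this case $f_{\nu-E,\,\nu-E'}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Flipping a cup $(a,b)$ of $\kappa$ raises the heights on $[a,b-1]$ by $2$, and on this interval the heights are largest at $a$ and $b-1$. If $\kappa\in\Pi_\nu$ and $\kappa\geq\mu$, then no two flipped cups are nested, so they give disjoint exposed tiles. Conversely, the ends of each tile in $E$ form a cup of $\nu-E$. This proves the first assertion, and shows that the pairs in (i) are arrows.

Consider any arrow $\nu-E\to\nu-E'$. By Lemma~\ref{lem:support}, the ends of $E'$ are those of $E$ together with two new ones. For both $E$ and $E'$, the letters of $\nu$ at the ends read $\up\dn\up\dn\cdots$ from left to right. No old end can therefore lie between the two new ones, which leaves the possibilities (i) and (ii).

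In case (ii), write $\kappa=\nu-E$ and $\kappa'=\nu-E'$. Let $u$ and $u'$ be the positions immediately before and after the deleted interval. The words $\kappa,\kappa',\mu$ have the same heights at $u$ and $u'$. In the notation of Section~\ref{subsec:inductive} we have
\[\kappa^1=\kappa'^1,\qquad\kappa^2=\mu^2\neq\kappa'^2,\qquad\kappa^3=\kappa'^3.\]
The functor $\pi^*$ is fully faithful, and $\Hom(L_{\kappa^2},L_{\kappa'^2})=0$. By \eqref{eq:product} and the K\"unneth formula, any class in $\Ext^1(L_\kappa,L_{\kappa'})$ therefore restricts on $Y$ to $\pi^*(1\boxtimes\varepsilon\boxtimes1)$ for some $\varepsilon\in\Ext^1(L_{\kappa^2},L_{\kappa'^2})$. Since $O_\mu\subset Y$, we get $f_{\kappa,\kappa'}=1\otimes g\otimes1$, where
\[g:\Ext^\bullet(L_{\kappa'^2},\nabla_{\mu^2})\lra\Ext^\bullet(L_{\mu^2},\nabla_{\mu^2})\]
raises degree by one. The source of $g$ lies in non-negative degrees and its target in degree $0$, so $g=0$.
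\end{proof}

\subsection{A decomposition indexed by tilings}

Dyck tilings are known to compute the Kazhdan--Lusztig polynomials of Grassmannians \cite{SZJ}, and Patimo \cite{Pat} has lifted this description to bases. We need a basis that is compatible with all the maps $f$ at once, and in our situation it can be constructed directly. For an exposed tile $T$ we abbreviate $\nu-\{T\}$ to $\nu-T$, and $f_{\nu,\,\nu-T}$ to $f_T$.

\begin{proposition}\label{prop:basis}
There are decompositions $H(\nu)=\bigoplus_\tl\ell_\tl$, indexed by the tilings of $\nu/\mu$, such that $\ell_\tl$ is a line in degree $|\tl|$ and
\begin{equation}\label{eq:lines}
f_T(\ell_{\tl\setminus\{T\}})=\ell_\tl\quad\text{for every exposed tile }T\in\tl.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $|\nu|$, the case $\nu=\mu$ being clear. Suppose that $\nu\neq\mu$.

We first check that every tiling $\tl$ has an exposed tile. Choose $[a,b-1]\in\tl$ with $\nu(a)$ maximal. If $a-1$ is a box, then it is the last box of another tile, so $\nu(a-1)\leq\nu(a)$ and $\nu_a=\up$. If $a-1$ is not a box, then $\nu-\mu$ increases from $a-1$ to $a$, and again $\nu_a=\up$. In the same way $\nu_b=\dn$.

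Next let $T,T'$ be disjoint exposed tiles, and consider the component of $d^2=0$ in $C(\Pi_\nu)$ that goes from $H(\nu-\{T,T'\})$ to $H(\nu)$. By Lemma~\ref{lem:factors}, only the terms passing through $\nu-T$ and $\nu-T'$ can be non-zero. It follows that $f_Tf_{T'}$ and $f_{T'}f_T$ agree up to a non-zero scalar. Together with the induction hypothesis, this shows that the left side of \eqref{eq:lines} is independent of the exposed tile $T\in\tl$. We take it as the definition of $\ell_\tl$. It has dimension at most one and lies in degree $|\tl|$.

Since $C(\Pi_\nu)$ is exact, $H(\nu)$ is the sum of the images of the maps $f_T$. The spaces $\ell_\tl$ therefore span $H(\nu)$. Exactness also gives
\[\sum_E(-1)^{|E|}\dim H(\nu-E)=0.\]
The numbers of tilings of $(\nu-E)/\mu$ satisfy the same relation, because each tiling of $\nu/\mu$ contributes an alternating sum over the subsets of its non-empty set of exposed tiles. By induction, $\dim H(\nu)$ equals the number of tilings of $\nu/\mu$. Hence each $\ell_\tl$ is non-zero and their sum is direct.
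\end{proof}

\subsection{The proof of Theorem~\ref{thm:ribbon}}

Let $\mu\leq\nu\leq\omega$. By Lemma~\ref{lem:factors} and Proposition~\ref{prop:basis}, the complex $C(\Pi_\nu)$ is a direct sum of complexes $C_\tl$, one for each tiling $\tl$ of $\nu/\mu$. The complex $C_\tl$ has one line $\ell_{\tl\setminus E}$, in degree $|\tl|-|E|$, for each set $E$ of exposed tiles of $\tl$. Its differential removes one tile from $E$, always with a non-zero coefficient.

The squares of this cube anticommute. After rescaling its basis, $C_\tl$ is therefore the augmented chain complex of the simplex whose vertices are the exposed tiles of $\tl$. The complex $C(\Sigma_\nu(\omega))$ is obtained by keeping in each $C_\tl$ only the sets $E$ with $\nu-E\in\Sigma_\nu(\omega)$.

We identify these sets using Lemma~\ref{lem:support}. The word $\nu-E$ has a valley at a peak of $\nu$ exactly when $E$ contains a tile with a single box. A gap is not a box, and it remains a valley of $\nu-E$ exactly when no tile of $E$ borders it. We conclude that
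\[\nu-E\in\Sigma_\nu(\omega)\iff E\subseteq A(\tl)\text{ and every gap is bordered by a tile of }E.\]

If some gap is bordered by no member of $A(\tl)$, there is no such $E$. Otherwise, each gap is bordered by one or two members of $A(\tl)$. The condition then says that $I=A(\tl)\setminus E$ consists of unforced tiles, no two of which are linked. The line corresponding to $I$ lies in degree $|\tl|-|A(\tl)|+|I|$, and the differential adds one tile to $I$. The contribution of $\tl$ is thus the tensor product
\[J_{r_1}\otimes\cdots\otimes J_{r_s},\]
with degrees raised by $|\tl|-|A(\tl)|$. Here $J_r$ is the augmented cochain complex of the subsets of $\{1,\dots,r\}$ with no two consecutive elements, graded by cardinality.

The cohomology of $J_r$ is well known \cite{Koz}, and we recall the argument. For $r\geq1$, the subsets not containing $2$ span an exact quotient complex, since the element $1$ can be added or removed freely. The subsets containing $2$ span a copy of $J_{r-3}$ shifted by one if $r\geq3$, and a single line in degree one if $r=2$. Since $J_0=\C$, it follows that $J_r$ is exact when $r\equiv1\pmod 3$. Otherwise it has one-dimensional cohomology, in degree $\lceil r/3\rceil$.

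A tiling $\tl$ therefore contributes to $\Ext^\bullet(\Delta_\nu[\Sigma_\nu(\omega)],\nabla_\mu)$ if and only if it is admissible, and it then contributes a line in degree $e(\tl)$. Words $\nu\not\geq\mu$ contribute nothing, since then $O_\mu\not\subset Z_\nu$. The theorem now follows from \eqref{eq:lyub} and \eqref{eq:decomp}.\qed

\end{document}
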